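\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{outline}[thm]{Outline}

\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\Z{\mathbb{Z}}
\def\GG{{\mathcal G}}
\def\CC{{\mathcal C}}
\def\TT{{\mathcal T}}
\def\ee{\varepsilon}
\def\pp{{\bf p}}
\def\ff{{\bf f}}
\def\fh{\hat f}
\def\pb{\bar p}
\def\rk{\operatorname{rk}}

\begin{document}

\begin{center}
{\large \bf The Invaded Cluster Algorithm on Random Regular Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The invaded cluster algorithm is the Swendsen--Wang algorithm with invasion
percolation in place of Bernoulli percolation.  It has no temperature
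parameter, and was conjectured in 1995 to find the critical point of the
Ising and Potts models by itself.  We determine its behavior on random
regular graphs, for stopping sizes up to a power of the volume.  For the
Ising model the conjecture holds in every degree: from any initial state, the
temperature chosen by the algorithm and the local statistics of its output
approach their critical values, at an exponential rate that does not depend
on the volume.  For the Potts model with $q \geq 3$ colors and degree at least
$2q-1$ it fails.  The algorithm converges just as fast, but to the limit of
metastability of the disordered phase.
\end{abstract}

{\bf Keywords}: Invasion percolation, Ising model, metastability, Potts model,
self-organized criticality, Swendsen--Wang dynamics.

\section{Introduction}

Can a Markov chain sample a spin system at its critical point without being
told where that point is?  The question has a practical side.  Critical
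temperatures are rarely known exactly, and a simulation run at a slightly
wrong temperature shows the wrong behavior on large scales.

The standard tool for the $q$-color Potts model on a graph $G=(V,E)$ is the
Swendsen--Wang algorithm~\cite{SW}.  Call an edge {\em satisfied} if its
endpoints have the same color.  One opens each satisfied edge with probability
$p$, then gives each open cluster a new, uniformly chosen color.  The
stationary law is the Potts measure, in which each unsatisfied edge costs a
factor $1-p$; the case $q=2$ is the Ising model.  The value of $p$ must be
supplied.  One may find it by trial runs, or adjust it by small increments
according to whether the last configuration percolated~\cite{TO}.

Invasion percolation~\cite{WW} opens edges in order of independent random
labels, and finds the critical point of Bernoulli percolation with no such
input~\cite{CCN}.  Machta, Choi, Lucke, Schweizer and
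Chayes~\cite{IC95,IC96} combined the two ideas.  In a step of their
{\em invaded cluster algorithm}, the satisfied edges of the current coloring
$\sigma_t$ receive independent uniform labels in $[0,1]$.  They are opened in
increasing order until a large cluster appears, and the clusters are then
recolored to produce $\sigma_{t+1}$.  We use the version of their stopping
rule that makes sense on every graph: stop when some cluster has at least $N$
vertices.  Let $f_t$ denote the last label opened.  If no cluster ever reaches
size $N$, then all satisfied edges are opened and $f_t := 1$.

The conjecture of~\cite{IC95,IC96} is that on large graphs $f_t$ settles at the
critical value $p_c$ and $\sigma_t$ looks locally like the critical Potts model.
The reasoning is that a coloring which is too ordered percolates early, so that
the next step is taken at a high temperature, and vice versa.  Simulations
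support this~\cite{IC96,MMC,CMTC}; see also~\cite{BU,WSD} for variants.
As noted in~\cite{CMTC}, the argument is not a proof.  The stationary law is
unknown, no monotonicity or reversibility is available, and the feedback might
overshoot forever.  Moreover, $f_t$ is decided by the single densest region of
the graph, so a vanishing fraction of the vertices could control the
temperature of all the others.  Rigorous self-tuning spin systems have been
built by other means, starting from an explicit measure~\cite{CG,Forien}.
We know of no earlier convergence theorem for the invaded cluster algorithm
with $q \geq 2$, on any family of graphs.

We study the algorithm on a uniformly random $\Delta$-regular graph with $n$
vertices.  Put
$$b := \Delta - 1, \qquad \alpha := 1 - \frac1q, \qquad
  p_* := \frac{q}{\Delta+q-2}\, .$$
Let $\mu_*$ be the free Potts measure with parameter $p_*$ on the
$\Delta$-regular tree.  Under $\mu_*$, the root has a uniform color, and every
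other vertex copies its parent with probability $1/b$ and otherwise takes a
fresh uniform color.  A {\em local observable} is a function $\phi$ of the
colors in a ball of the tree, invariant under automorphisms of the ball and
permutations of the colors.  Given a coloring $\sigma$ of $G$, evaluate $\phi$
at each vertex whose ball of the same radius is a tree, and let
$\bar\phi(\sigma)$ be the sum of these values divided by $n$.
Section~\ref{sec:graphs} specifies a set $\GG_n$ of graphs that contains the
random regular graph with probability tending to one.

\begin{thm} \label{th:main}
Let $q \geq 2$ and $\Delta \geq 2q-1$.  There is an $a = a(\Delta,q) \in (0,1)$
for which the following holds whenever $N/\log n \to \infty$ and $N \leq n^a$.
For each local observable $\phi$ there is a constant $C$ such that, for every
$t \geq 1$,
$$\lim_{n\to\infty} \; \max_{G \in \GG_n} \; \max_{\sigma_0} \;
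  \P \Big[ \, |f_t - p_*| + |\bar\phi(\sigma_t) - \mu_*(\phi)|
  > C t \alpha^t \Big] = 0 \, .$$
Consequently, under any stationary law of the algorithm, $f_t \to p_*$ and
$\bar\phi(\sigma_t) \to \mu_*(\phi)$ in probability as $n \to \infty$.
If $\Delta > 81q^2$, one may take any $a < 1 - 2\log(9q)/\log\Delta$.
\end{thm}

When $q=2$ every degree $\Delta \geq 3$ is allowed.  In this case
$p_* = 2/\Delta$ is the critical point of the Ising model on $G$, and $\mu_*$
is the local limit of the critical Ising measure~\cite{MMS}.  The conjecture
is therefore true here.  When $q \geq 3$ the transition is of first order.
It occurs at the point given by
$$\frac{1}{1-p_c} = \frac{q-2}{(q-1)^{1-2/\Delta}-1}\, ,$$
and $p_c < p_*$; see~\cite{GSVY,BBC}.  The point $p_*$ is where the free
random-cluster measure on the tree starts to percolate~\cite{Haggstrom} and the
disordered phase ceases to be metastable~\cite{CGGRSV}.  Thus the algorithm
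converges to the wrong point.  For example, $q=10$ and $\Delta=19$ give
$p_c \approx 0.23$ and $p_* \approx 0.37$.

For large degrees Theorem~\ref{th:main} includes the stopping size $n^{2/3}$,
which is the order of the largest cluster in critical percolation.  If the
algorithm is started from a constant coloring, all sublinear sizes and all
degrees can be treated, and a single step is enough.

\begin{thm} \label{th:ordered}
Let $q \geq 2$, $\Delta \geq 3$, $N/\log n \to \infty$ and $N/n \to 0$.  Let
$G \in \GG_n$ and let $\sigma_0$ be constant.  Then for each fixed $t \geq 1$,
$f_t \to p_*$ and $\bar\phi(\sigma_t) \to \mu_*(\phi)$ in probability, for
every local observable $\phi$.
\end{thm}

The conjecture was originally made for Euclidean lattices, and we do not settle
that case.  Nor do we identify the stationary behavior when $N > n^a$ or
$\Delta < 2q-1$.

The proof compares the algorithm with a process in which the edges evolve
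independently.  On a tree, and with prescribed values of $f_t$, the two would
coincide, because the color differences across the closed edges of a tree are
independent.  On $G$, the likelihood ratio of the two processes on a connected
set of edges gains a factor $q$ for each cycle that this set forms with the open
clusters.  We show that no set of size $M \approx \min\{N,\log^2 n\}$ forms more
than $o(M)$ such cycles.  Events that have probability $e^{-cM}$ for independent
edges then occur nowhere in the graph.  This excludes dense regions.  It is also
strong enough for a union bound over all possible values of $f_0,\ldots,f_t$,
which removes the feedback from the problem.  What remains is a contraction in
one real variable.

The bound on cycles is the main estimate.  Its closest relative is the result
of Blanca and Gheissari~\cite{BG} that random-cluster dynamics in the uniqueness
regime induces few connections between the boundary points of a ball.  We
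cannot use subcriticality, since the parameter is at or beyond the transition.
We use the stopping rule, which forces every cluster to have fewer than $2N$
vertices.  A cluster of that size has too few chances to find its way back to
the set where it started, whatever the satisfied edges are.

Here is the plan of the paper.  Section~\ref{sec:prelim} constructs the
processes and proves the comparison, Proposition~\ref{pr:transfer}.
Section~\ref{sec:thin} shows that $f_t$ soon stays away from~$1$.
Section~\ref{sec:cycles} uses this to bound the number of cycles.
Section~\ref{sec:proof} proves both theorems.  The main symbols are collected
in a table at the end.

\section{Construction and preliminary estimates} \label{sec:prelim}

Throughout, $\Delta \geq 3$ and $q \geq 2$ are fixed, $N/\log n \to \infty$,
$N/n \to 0$, and
$$M := \min\{ N , \lceil \log^2 n \rceil \} \, .$$
Thus $M/\log n \to \infty$.  Times are fixed as $n \to \infty$.  The phrase
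``with high probability'' (whp) and all $o(\cdot)$ terms are uniform over
$G \in \GG_n$ and over the initial coloring.

\subsection{Random regular graphs} \label{sec:graphs}

For $W \subseteq V$, let $E(W)$ be the set of edges with both endpoints in $W$.
A connected set of edges $H$, with vertex set $V(H)$, has cycle rank
$\rk(H) := |H| - |V(H)| + 1$.  Put $\Lambda := e^2\Delta^2$ and
$C_0 := 8\Delta\log\Lambda$.

\begin{defn}[good graphs]
Let $\GG_n$ be the set of connected simple $\Delta$-regular graphs on $n$
vertices such that
\begin{enumerate}[(i)]
\item $|E(W)| \leq |W| + C_0|W|/\log(en/|W|)$ for every nonempty $W$;
\item for all but $\sqrt n$ vertices, the ball of radius
  $\lfloor\log\log n\rfloor$ is a tree;
\item every adjacency eigenvalue other than the largest has absolute value at
  most $3\sqrt\Delta$.
\end{enumerate}
\end{defn}

\begin{lem}
A uniformly random $\Delta$-regular graph lies in $\GG_n$ with probability
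tending to one.
\end{lem}

\begin{proof}
Connectedness and~$(ii)$ are standard~\cite{Bollobas}, and~$(iii)$ follows from
Friedman's bound $2\sqrt{\Delta-1}+o(1)$~\cite{Friedman}.  For~$(i)$ we recall
the usual first moment calculation.  It suffices to work in the configuration
model, which is simple with probability bounded below.  Since
$|E(W)| \leq \Delta|W|/2$, only sizes $s \leq n/\Lambda^2$ need attention.
The expected number of sets of $s$ vertices spanning at least $s+j$ edges is
at most
$$\Big(\frac{en}{s}\Big)^s \Big(\frac{e\Delta^2 s}{2n}\Big)^{s+j}
  \leq \Big(\frac\Lambda2\Big)^s \Big(\frac sn\Big)^{j/2} .$$
With $j = \lceil 4s\log\Lambda/\log(n/s)\rceil$ this is at most
$2^{-s}(s/n)^{1/4}$, and the sum over $s$ tends to zero.  Finally,
$j-1 \leq C_0 s/\log(en/s)$.
\end{proof}

We will use~$(i)$ in the two forms
\begin{align}
|E(W)| &\leq (1+o(1))\,|W| && \text{if } |W| = o(n), \label{eq:sparse1}\\
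|E(W)| &\leq |W| + 2C_0|W|/\log n && \text{if } |W| \leq \sqrt n.
\label{eq:sparse2}
\end{align}
We also need two elementary facts.  First, at most $n(e\Delta)^m$ sets of $m$
vertices are connected.  Second, a tree with degrees at most $\Delta$ and at
least $M$ vertices can be partitioned into subtrees, each having between $M$
and $(\Delta+1)M$ vertices.  To see this, root the tree, repeatedly remove a
smallest descendant subtree with at least $M$ vertices, and add whatever is
left to the last subtree removed.  We call this an {\em $M$-partition}.

\subsection{The algorithm and the independent-edge process}

Colors are elements of $\Z/q\Z$.  Order the vertices and orient the edges
arbitrarily.  Let $\{U_t(e)\}$ be uniform on $[0,1]$ and let $\{c_t(v)\}$ be
uniform colors, all independent.  Write $\eta_t(e)$ for the increment of
$\sigma_t$ along $e$, and put
$$S_t := \{e : \eta_t(e) = 0\}, \qquad
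  \omega_t(p) := \{ e \in S_t : U_t(e) \leq p \} \, .$$
Then $f_t$ is the least $p$ for which $\omega_t(p)$ has a cluster of at least
$N$ vertices, or $1$ if there is none, and $\omega_t := \omega_t(f_t)$.  In
$\sigma_{t+1}$, each cluster of $\omega_t$ takes the color $c_{t+1}(v)$ of its
first vertex $v$.  Isolated vertices count as clusters.  Since one edge merges
at most two clusters, almost surely
\begin{equation} \label{eq:cap}
\text{every cluster of $\omega_t$ has fewer than $2N$ vertices.}
\end{equation}

Replacing $f_0,\ldots,f_T$ by a deterministic sequence $\pp=(p_0,\ldots,p_T)$
gives the Swendsen--Wang chain with parameters $\pp$, defined on the same
probability space.  Denote its law by $\P_\pp$.  Put
$\fh_t := \lceil n^3 f_t\rceil/n^3$ and $\ff := (\fh_0,\ldots,\fh_T)$, and call
the multiples of $n^{-3}$ in $[0,1]$ {\em grid points}.  Whp no two labels of
the same step are within $n^{-3}$ of each other.  On this event,
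\begin{equation} \label{eq:grid}
\omega_t = \omega_t(\fh_t) \quad \text{for all } t \leq T,
\end{equation}
so if also $\ff = \pp$, the algorithm agrees up to time $T$ with the chain with
parameters $\pp$.

The {\em history} of an edge $e$ is the list
$(\eta_t(e), {\bf 1}_{e \in \omega_t})_{0 \leq t \leq T}$.

\begin{defn}[the independent-edge process]
Under $\Q_\pp$ the histories of the edges are independent and evolve as follows.
The value $\eta_0(e)$ is read from $\sigma_0$.  If $\eta_t(e)=0$, then
$e \in \omega_t$ with probability $p_t$; otherwise $e \notin \omega_t$.  If
$e \in \omega_t$, then $\eta_{t+1}(e)=0$; otherwise $\eta_{t+1}(e)$ is uniform
on $\Z/q\Z$.
\end{defn}

The numbers $r_t(e) := \Q_\pp[\eta_t(e)=0]$ satisfy
\begin{equation} \label{eq:r}
r_{t+1} = \frac1q + \alpha\, p_t\, r_t \, ,
\end{equation}
and $\Q_\pp[e \in \omega_t] = p_t r_t(e)$.  Let $r_t$, with no argument, be the
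solution of~\eqref{eq:r} with $r_0=1$.  Then
\begin{equation} \label{eq:forget}
0 \leq r_t - r_t(e) \leq \alpha^t \, .
\end{equation}

\subsection{Comparing the two processes}

\begin{defn}[defect and tameness]
Let $H$ be a connected set of edges, let $\omega \subseteq E$, and let
$k(H,\omega)$ be the number of clusters of $\omega$ that meet $V(H)$.  The
{\em defect} is
$$D(H,\omega) := |H \setminus \omega| - k(H,\omega) + 1 \, .$$
Say that $\omega$ is {\em $(A,\ee)$-tame} if $D(H,\omega) \leq \ee M$ for every
connected $H$ with $|H| \leq AM$.
\end{defn}

In other words, the defect is the cycle rank of $H \setminus \omega$ after each
cluster of $\omega$ is contracted to a point.

\begin{lem} \label{lem:ratio}
Let $H$ be connected, let $d \geq 0$, and let $B$ be an event that specifies the
histories of the edges in $H$.  Then
$$\P_\pp \big[ B, \; D(H,\omega_t) \leq d \text{ for all } t<T \big]
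  \leq q^{Td}\, \Q_\pp[B] \, .$$
\end{lem}

\begin{proof}
Given $\eta_t$, the set $\omega_t \cap H$ is chosen in the same way in both
processes.  Now condition on the chain up to and including $\omega_t$.  The
$k = k(H,\omega_t)$ clusters meeting $V(H)$ get independent uniform colors.
Since $H$ is connected, the increments on $H$ determine these colors up to a
common shift.  Hence any given pattern of $\eta_{t+1}$ on $H$ has conditional
probability at most $q^{1-k}$, and is impossible unless it vanishes on
$H \cap \omega_t$.  Under $\Q_\pp$, each pattern that vanishes there has
conditional probability $q^{-|H \setminus \omega_t|}$.  The ratio is at most
$q^{D(H,\omega_t)}$, and the lemma follows by successive conditioning.
\end{proof}

A {\em test of size $m$} is a deterministic procedure that reads the histories
of at most $m$ edges, each chosen on the basis of those already read, and then
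accepts or rejects.  We require that the edges read form a connected set.

\begin{pr} \label{pr:transfer}
Fix $T \geq 0$ and $A,\gamma>0$, and put $\ee := \gamma/(2(T+1)\log q)$.
For each sequence $\pp$ of $T+1$ grid points, let $\TT_\pp$ be a family of tests
of size $AM$ whose $\Q_\pp$-probabilities of acceptance sum to at most
$e^{-\gamma M}$.  Then whp either one of $\omega_0,\ldots,\omega_{T-1}$ is not
$(A,\ee)$-tame, or no test in $\TT_\ff$ accepts the histories produced by the
invaded cluster algorithm.
\end{pr}

\begin{proof}
The event that a test accepts is a disjoint union of events $B$ as in
Lemma~\ref{lem:ratio}, one for each accepting run.  So, for fixed $\pp$, the
$\P_\pp$-probability that $\omega_0,\ldots,\omega_{T-1}$ are tame and some test
in $\TT_\pp$ accepts is at most $q^{T\ee M}e^{-\gamma M} \leq e^{-\gamma M/2}$.
There are $(n^3+1)^{T+1} = e^{o(M)}$ sequences $\pp$.  Sum over them and
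use~\eqref{eq:grid}.
\end{proof}

\section{An upper bound on the threshold} \label{sec:thin}

The estimate of the next section requires that a fixed fraction of the
satisfied edges be left closed.  Here we obtain this by counting edges.  We
first record the standard bound for subcritical percolation.

\begin{lem} \label{lem:sub}
Let $\delta>0$, and let edges be open independently with probabilities at most
$1/b-\delta$.  For large $n$, the cluster of a given vertex has at least $M$
vertices with probability at most $e^{-\delta^2 M}$.
\end{lem}

\begin{proof}
A breadth-first search that finds $M$ vertices sees at least $M-1$ open edges
among the at most $bM$ that it reads.  Apply Hoeffding's inequality.
\end{proof}

\begin{pr} \label{pr:thin}
If $\Delta \geq 2q-1$, there are $t_0$ and $\pb<1$, depending only on $\Delta$
and $q$, such that $\fh_t \leq \pb$ whp for each $t \geq t_0$.  If $\Delta>3q$,
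one may take $t_0=1$ and $\pb = 3q/\Delta$.
\end{pr}

\begin{proof}
Let $x_t := |S_t|/|E|$, and let $i_t$ be the fraction of vertices that are
isolated in $\omega_t$.  All estimates below hold whp.  The labels $U_t$ are
independent of $S_t$, so the Glivenko--Cantelli theorem gives
$|\omega_t| = f_t|S_t| + o(n)$, and Lemma~\ref{lem:sub} gives
$f_t \geq 1/b - o(1)$.  By~\eqref{eq:cap} we may apply~\eqref{eq:sparse1} to
each cluster, which yields
\begin{equation} \label{eq:upper}
f_t x_t \leq \frac2\Delta\,(1-i_t) + o(1) \, .
\end{equation}

Given $\omega_t$, its edges all lie in $S_{t+1}$, and every other edge does so
with probability at least $1/q$.  These events are independent for two edges
unless the edges join the same pair of clusters.  The conditional variance of
$|S_{t+1}|$ is therefore at most $2N\Delta|E| = o(n^2)$, whence
\begin{equation} \label{eq:lower}
x_{t+1} \geq \frac1q + \alpha f_t x_t - o(1) \, .
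\end{equation}
In particular, for $t \geq 1$ we have $x_t \geq 1/q - o(1)$ and
$f_t \leq 2q/\Delta + o(1)$.  This proves the second assertion.

The map $x \mapsto 1/q + \alpha x/b$ has slope at most $1/2$ and fixed point
$x_- := b/(qb-q+1)$.  Hence $x_t \geq x_- - 2^{-t} - o(1)$.  The inequality
$x_- \geq 2/\Delta$ is equivalent to $(b-1)(b+2) \geq 2q(b-1)$, which is our
hypothesis.  Let $t \geq 2$ be large and consider two cases.

If $f_{t-1} \geq 3/4$, then $f_{t-1} \geq 1/b+1/4$, and~\eqref{eq:lower}
improves the lower bound on $x_t$ by $\alpha x_{t-1}/4 \geq 1/(8q) - o(1)$.
By~\eqref{eq:upper},
$$f_t \leq \frac{x_-}{x_- + 1/(8q) - 2^{-t}} + o(1) \, .$$

For the other case, call $v$ {\em lucky} if $U_{t-1}(e) > 3/4$ for every edge
$e$ touching $v$ or a neighbor of $v$, and $c_t(u) \neq c_t(v)$ for every
neighbor $u$.  This has probability at least
$\kappa := 4^{-\Delta^2}2^{-\Delta}$, and is independent for vertices at
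distance greater than three.  So at least $\kappa n/2$ vertices are lucky.
If $f_{t-1}<3/4$, a lucky vertex and its neighbors are isolated in
$\omega_{t-1}$.  They take their own colors $c_t$, so the lucky vertex is
isolated in $\omega_t$.  By~\eqref{eq:upper},
$$f_t \leq \frac{x_-(1-\kappa/2)}{x_- - 2^{-t}} + o(1) \, .$$
Both bounds stay away from $1$ once $t$ is large enough.
\end{proof}

The temperature is estimated in~\cite{IC95} by the ratio $|\omega_t|/|S_t|$.
The proof shows that this is $f_t + o(1)$ for $t \geq 1$, so our theorems apply
to it as well.

\section{Cycles through the open clusters} \label{sec:cycles}

In this section a {\em path} repeats no edge and no vertex, except that its two
ends may coincide.  Let $\Pi_\ell$ be the maximum, over $x$ and $y$, of the
number of paths of length $\ell$ from $x$ to $y$.  Given $\pb<1$, put
$$w_\ell := \pb^{\,\ell}\,\Pi_\ell \, , \qquad
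  R := \Big\lfloor \frac{\log n}{8C_0} \Big\rfloor \, .$$
The next proposition assumes nothing about the set of available edges.  As in
lower bounds for routing in percolation~\cite{ABOW}, the point is that a search
is unlikely to complete the last stretch of a path to a prescribed target.

\begin{pr} \label{pr:tame}
Let $L$ be an integer with $R \leq L = O(\log n)$.  Suppose that for some
$\gamma>0$,
\begin{equation} \label{eq:w}
N w_L \leq n^{-\gamma} \qquad \text{and} \qquad
w_\ell \leq n^{-\gamma} \quad \text{for } R \leq \ell \leq L \, .
\end{equation}
Let $\omega$ contain edges independently, with probabilities at most $\pb$.
For all $A,\ee>0$ there is a $c>0$ such that, for large $n$,
$$\P\big[\,\omega \text{ is not $(A,\ee)$-tame, and all its clusters have
  fewer than $2N$ vertices}\,\big] \leq n^{-cM} .$$
\end{pr}

\begin{proof}
Fix a connected set $W$ of $m \leq AM+1$ vertices.

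{\em The search.}  List the edges from $W$ to its complement and examine them in
turn.  Whenever one is open and leads to an unvisited vertex, visit the whole
open cluster of that vertex in $G \setminus W$, by breadth-first search, before
going on with the list.  A listed edge that is open and leads to a vertex
already visited is a {\em return}.  Let $Z$ be the number of returns.

An open cluster of $G \setminus W$ that is joined to $W$ by $j \geq 1$ open
edges accounts for $j-1$ returns, and links at most $j$ vertices of $W$.  So at
least $|W| - |\omega \cap E(W)| - Z$ clusters of $\omega$ meet $W$.  For each
connected $H$ with $V(H)=W$, this and~\eqref{eq:sparse2} give
\begin{equation} \label{eq:DZ}
D(H,\omega) \leq \rk(E(W)) + Z = Z + o(M) \, .
\end{equation}

The {\em route} of a return starts in $W$, follows the search tree to the outer
endpoint of the return, and crosses the return back to $W$.  Routes are open
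paths.  Regarding $W$ as visited at time zero, we have:
\begin{equation} \label{eq:fresh}
\text{an edge of a route is examined only after all vertices before it have
been visited.}
\end{equation}

{\em Segments.}  Go through the returns in order, maintaining a set of vertices
$F$, initially $W$.  For each return, walk backward along its route from the
end.  Stop upon next reaching a vertex of $F$, or after $L$ steps, whichever
comes first.  Call the path traversed a {\em segment}, and the stopping point
its {\em top}.  If the segment has at least $R$ edges, keep it and add its
vertices to $F$.  Otherwise discard it; in this case its top is in $F$.
The kept segments are edge-disjoint, because a return lies on only one route,
and every other edge of a segment has an endpoint outside the current $F$.

Suppose that fewer than $k$ segments are kept, where $k = O(M)$, and that $j$
are discarded.  The union of $E(W)$ with the kept segments is connected and has
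at most $m+kL$ vertices.  Each discarded segment has both ends in this union and
contains a new edge, namely its return.  Adding it raises the cycle rank by at
least one, at the cost of fewer than $R$ vertices.  Since $j \leq \Delta m$,
we may apply~\eqref{eq:sparse2} to obtain
$$j-1 \leq \frac{2C_0(m+kL+jR)}{\log n}
      \leq \frac{2C_0(m+kL)}{\log n} + \frac j4 \, .$$
Thus $Z \leq k+j \leq C_1k + o(M)$ for a constant $C_1$.  Take
$k := \lfloor \ee M/(2C_1) \rfloor$.  By~\eqref{eq:DZ}, if some $H$ with
$V(H)=W$ has defect greater than $\ee M$, then at least $k$ segments are kept.

{\em Encoding.}  We describe the first $k$ kept segments by a code.  For each
one, the code gives its length $\ell \in [R,L]$, its end in $W$, its top, and
its position in a fixed ordering of the at most $\Pi_\ell$ paths of length
$\ell$ between these vertices.  The top is named indirectly.  If it belonged to
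$F$, it is named as a vertex of $W$ or by its position on an earlier kept
segment; this allows at most $m+kL$ choices.  Otherwise $\ell=L$, and the top is
named by its position in the order of visits.  When all clusters have fewer
than $2N$ vertices, this allows at most $2Nm$ choices.

Fix a code, with lengths $\ell_1,\ldots,\ell_k$, and let an observer decode it
while the search runs.  A segment with top in $W$ is known at time zero.  A
segment whose top is named by the order of visits is known when that vertex is
visited.  A segment whose top lies on an earlier one is known as soon as the
earlier one is.  The observer inspects the edges of each segment at the moment
it becomes known.

Suppose that the code is the true one.  By induction, each segment is known no
later than the visit to its top.  By~\eqref{eq:fresh} and disjointness, every
edge inspected by the observer has not previously been seen by either the
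search or the observer, and every such edge is open.  Each such inspection
succeeds with conditional probability at most $\pb$.  Hence the code is the true
one with probability at most $\pb^{\,\ell_1+\cdots+\ell_k}$.

Summing over codes and using~\eqref{eq:w}, we bound the probability that at
least $k$ segments are kept and all clusters are smaller than $2N$ by
$$\Big( 2Nm^2 w_L + m(m+kL)\sum_{\ell=R}^L w_\ell \Big)^k \leq n^{-\gamma k/2},$$
because $m$, $k$ and $L$ are all $O(\log^2 n)$.  There are only $e^{O(M)}$
choices of $W$, and the proposition follows.
\end{proof}

\begin{cor} \label{cor:tame}
Let $\Delta \geq 2q-1$.  There are $a \in (0,1)$ and $t_0$ such that, if
$N \leq n^a$, then $\omega_t$ is whp $(A,\ee)$-tame for all fixed $t \geq t_0$
and $A,\ee>0$.  If $\Delta>81q^2$, any $a < a_0 := 1-2\log(9q)/\log\Delta$
will do.
\end{cor}

\begin{proof}
Take $t_0$ and $\pb$ from Proposition~\ref{pr:thin}.  Once~\eqref{eq:w} is
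verified, we may condition on $S_t$ and apply Proposition~\ref{pr:tame} to
$\omega_t(p)$ for each grid point $p \leq \pb$.  A union bound, together
with~\eqref{eq:cap} and~\eqref{eq:grid}, then finishes the proof.

In general, take $L=R$.  Three distinct paths of length $R$ from $x$ to $y$
would form a connected graph of cycle rank at least two on at most $3R$
vertices.  This contradicts~\eqref{eq:sparse2}, since $6C_0R/\log n<1$.  Thus
$w_R \leq 2\pb^{\,R}$, and~\eqref{eq:w} holds with
$a = \min\{1/2, \log(1/\pb)/(16C_0)\}$.

If $\Delta>81q^2$, take $\pb=3q/\Delta$ and
$L=\lceil 2\log n/\log\Delta\rceil \geq R$.  The eigenvalue bound gives
$\Pi_\ell \leq \Delta^\ell/n + (3\sqrt\Delta)^\ell$, so
$$w_\ell \leq \frac{(3q)^\ell}{n} + \Big(\frac{9q}{\sqrt\Delta}\Big)^\ell .$$
For $\ell \leq L$ the first term is at most $3qn^{-a_0}$.  The second is at most
a negative power of $n$ for $\ell \geq R$, and at most $n^{-a_0}$ for $\ell=L$.
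This gives~\eqref{eq:w} for every $a<a_0$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:ordered}} \label{sec:proof}

\begin{outline}
The argument has three steps.
\begin{enumerate}
\item Show that if the earlier configurations are tame, the stopping rule makes
  the independent-edge process nearly critical, unless $f_t=1$.
\item Insert this into~\eqref{eq:r} to obtain a contraction.  With
  Corollary~\ref{cor:tame}, this proves Theorem~\ref{th:main}.
\item For a constant initial coloring, show that near-criticality in turn
  implies tameness.  Theorem~\ref{th:ordered} follows by induction.
\end{enumerate}
\end{outline}

\subsection{The stopping rule forces criticality}

From now on $r_t$ and $r_t(e)$ are computed with the random parameters
$\pp=\ff$, unless another sequence is named.  On a ball that is a tree, a local
observable is a function of the increments.  So $\bar\phi$ at time $T$ is also
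defined for the independent-edge process, and we write $\Q_\pp(\bar\phi)$ for
its mean.

\begin{pr} \label{pr:critical}
Fix $T \geq 0$, $\delta \in (0,1)$ and a local observable $\phi$.  There are
$A,\ee>0$ such that whp either one of $\omega_0,\ldots,\omega_{T-1}$ is not
$(A,\ee)$-tame, or all of the following hold:
\begin{enumerate}[(i)]
\item $f_T=1$ or $\max_e \fh_T r_T(e) > 1/b-\delta$;
\item $\min_e \fh_T r_T(e) < 1/b+\delta$;
\item $|\bar\phi(\sigma_T) - \Q_\ff(\bar\phi)| \leq \delta$.
\end{enumerate}
\end{pr}

\begin{proof}
Each part is an application of Proposition~\ref{pr:transfer}.  ``Open'' refers
to $\omega_T$, and $\TT_\pp$ is empty whenever we do not define it.

$(i)$ Suppose that $\Q_\pp[e \in \omega_T] \leq 1/b-\delta$ for all $e$.  For
each vertex, let $\TT_\pp$ contain the test that searches its cluster and accepts
on finding $M$ vertices.  By Lemma~\ref{lem:sub}, the acceptance probabilities
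sum to at most $ne^{-\delta^2M} \leq e^{-\delta^2M/2}$.  If $f_T<1$, some cluster
has at least $N \geq M$ vertices, so one of these tests accepts.  Hence
$\TT_\ff$ must be empty.

$(ii)$ Suppose that $\Q_\pp[e \in \omega_T] \geq 1/b+\delta$ for all $e$.  Put
$A_1 := \max\{\Delta+1,\lceil 4/\delta\rceil\}$.  Choose $\theta>0$ so small
that, for large $s$, the set $\{1,\ldots,\Delta s\}$ has at most
$e^{\delta^2 s/4}$ subsets $I$ with $|I| \leq \theta s$.  There is one test for
each vertex $v$, each integer $s \in [M,A_1M]$ and each such $I$.

The test processes $s$ vertices, beginning with $v$.  To process a vertex, it
reads the unread edges at that vertex in a fixed order.  The $i$th edge read is
{\em usable} if it is open and $i \notin I$.  The next vertex processed is the
first unprocessed vertex joined to a processed one by a usable edge.  If there
is none, it is the first unprocessed neighbor of the processed set.  The test
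accepts if the fraction of open edges among those read is at most $1/b+\delta/2$.

By~\eqref{eq:sparse1}, the number of edges read lies between $(b-o(1))s \geq s$
and $\Delta s$.  Hoeffding's inequality, with a union bound over this number,
bounds the $\Q_\pp$-probability of acceptance by $\Delta s\,e^{-\delta^2 s/2}$.
The sum over all the tests is at most $e^{-\delta^2M/8}$ for large $n$.  It
remains to show that some test accepts any configuration
satisfying~\eqref{eq:cap}.

Suppose first that all clusters have fewer than $M$ vertices.  Take $s=A_1M$ and
$I=\emptyset$.  The test exhausts one cluster before starting another, so the
open edges read span at most $s+M$ vertices.  By~\eqref{eq:sparse1} they number
at most $(1+\delta/4+o(1))s$, and the test accepts.

Otherwise some cluster $\CC$ has $M \leq |\CC|<2N$.  Take an $M$-partition of an
open spanning tree of $\CC$, and call an open edge of $\CC$ {\em spare} if it
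belongs to none of the subtrees.  By~\eqref{eq:sparse1} there are at most
$o(|\CC|)+|\CC|/M = o(|\CC|)$ spare edges.  So some subtree, with $s$ vertices
say, is touched by only $o(s)$ of them.  Start at one of its vertices, and let
$I$ consist of the positions at which spare edges are read when only the edges
of the subtree are followed.  This test processes exactly the vertices of the
subtree and reads $s+o(s)$ open edges.  It therefore accepts.

$(iii)$ Take an $M$-partition of a spanning tree of $G$.  For each part $X$,
the test reads all edges needed to evaluate the terms of $n\bar\phi$ at the
vertices of $X$, together with the edges of the part.  These are $O(M)$ edges
forming a connected set.  It accepts if the sum of these terms differs from its
$\Q_\pp$-mean by more than $\delta|X|$.  Each edge affects a bounded number of
terms, so the bounded differences inequality gives acceptance probability at
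most $2e^{-cM}$ for some $c>0$.  There are at most $n$ parts, and~$(iii)$ holds
if no test accepts.
\end{proof}

\subsection{Contraction from an arbitrary start}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $a$ and $t_0$ from Corollary~\ref{cor:tame}.  Times $t \leq t_0$ are
covered by making $C$ large.  For $t>t_0$, put $T := t-t_0$ and
$\delta := \alpha^T$, and relabel time so that $t_0$ becomes~$0$.
Proposition~\ref{pr:critical} is uniform in the initial coloring, so by the
Markov property it applies to the relabeled process.  Its first alternative is
excluded whp by Corollary~\ref{cor:tame}.  Parts~$(i)$ and~$(ii)$, together
with~\eqref{eq:forget} and $\fh_u \leq 1$, show that whp
\begin{equation} \label{eq:key}
\Big| \fh_u r_u - \min\Big\{\frac1b , r_u\Big\} \Big| \leq \delta+\alpha^u
\qquad \text{for } 0 \leq u \leq T \, .
\end{equation}

The map $r \mapsto 1/q + \alpha\min\{1/b,r\}$ has Lipschitz constant $\alpha$.
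Its fixed point is
$$r_* := \frac1q+\frac\alpha b = \frac{1}{b\,p_*} > \frac1b \, .$$
By~\eqref{eq:r} and~\eqref{eq:key},
$|r_{u+1}-r_*| \leq \alpha|r_u-r_*| + \alpha(\delta+\alpha^u)$.  Therefore
\begin{equation} \label{eq:rT}
|r_T-r_*| \leq (T+1)\alpha^T + q\delta = (T+1+q)\,\alpha^T .
\end{equation}
Since $r_T \geq 1/q$ and $p_*r_*=1/b$, another use of~\eqref{eq:key} gives
$$|\fh_T-p_*| \leq q\Big( \Big|\fh_Tr_T-\frac1b\Big| + |r_T-r_*| \Big)
  \leq 2q\,\big(\alpha^T+|r_T-r_*|\big) = O(T\alpha^T) \, .$$
This is the required bound on the threshold, as $|f_T-\fh_T| \leq n^{-3}$.

Under $\Q_\ff$ the increments at time $T$ are independent.  The increment on $e$
vanishes with probability $r_T(e)$ and is otherwise uniform over the nonzero
values.  The increments under $\mu_*$ have the same description, with $r_*$ in
place of $r_T(e)$.  All but $o(n)$ balls of a given radius are trees,
so~\eqref{eq:forget} and~\eqref{eq:rT} give
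\begin{equation} \label{eq:local}
|\Q_\ff(\bar\phi)-\mu_*(\phi)| = O\big(\max_e|r_T(e)-r_*|\big) + o(1)
  = O(T\alpha^T)+o(1) \, .
\end{equation}
Part~$(iii)$ of Proposition~\ref{pr:critical} now gives the bound on $\bar\phi$.

Finally, if $\sigma_0$ has a stationary law, then the law of $(f_t,\sigma_t)$
does not depend on $t$.  Letting $n \to \infty$ and then $t \to \infty$ proves
the assertion about stationary laws.
\end{proof}

\subsection{The constant start}

When $\sigma_0$ is constant, $r_t(e)=r_t$ for every edge.  The independent-edge
process is then homogeneous, and we can replace Section~\ref{sec:cycles} by the
fact that critical percolation on a regular tree has no infinite cluster.

\begin{lem} \label{lem:induct}
Let $\sigma_0$ be constant.  Suppose that $\omega_0,\ldots,\omega_{t-1}$ are whp
$(A,\ee)$-tame for all $A,\ee>0$, and that $\fh_tr_t \to 1/b$ in probability.
Then $\omega_t$ is whp $(A,\ee)$-tame for all $A,\ee>0$.
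\end{lem}

\begin{proof}
Fix $A \geq 1$ and $\ee>0$.  Let $\pi$ be the probability that the cluster of
the root has at least $K$ vertices, for percolation with parameter $1/b+\delta$
on the $\Delta$-regular tree.  By taking $K$ large and then $\delta$ small, we
may arrange that $\pi^{\ee/2} \leq e^{-2}(2e\Delta)^{-2A}$.

Consider those $\pp$ for which $\Q_\pp[e \in \omega_t] \leq 1/b+\delta$.  For
each connected set $W$ of at most $2AM$ vertices, let $\TT_\pp$ contain the test
that reads all edges with an endpoint within distance $K$ of $W$.  It accepts if
$\omega_t$ contains at least $\ee M/2$ vertex-disjoint trees, each having $K$
vertices and meeting $W$.  Cluster sizes on $G$ are stochastically dominated by
those on the tree.  So the van den Berg--Kesten inequality~\cite{BK} bounds the
acceptance probability by $2^{|W|}\pi^{\ee M/2}$.  The sum over $W$ is at most
$2AMne^{-2M} \leq e^{-M}$.  By Proposition~\ref{pr:transfer} and our hypotheses,
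whp none of these tests accepts.

Assume this, and let $H$ be connected with $|H| \leq AM$.  For each
$v \in V(H)$, choose an open tree containing $v$ that has $K$ vertices, or that
spans the cluster of $v$ if this cluster is smaller.  Let $H^+$ be the union of
$H$ and these trees.  It has $O(M)$ edges, so $\rk(H^+)=o(M)$
by~\eqref{eq:sparse1}.

Let the graph $(V(H^+),H^+\cap\omega_t)$ have $j$ components, of which $j'$ have
at least $K$ vertices.  Every component meets $V(H)$, so $j'<\ee M/2$.  The
other components are entire clusters of $\omega_t$, so
$k(H,\omega_t) \geq j-j'$.  Also $j \geq |V(H^+)|-|H^+\cap\omega_t|$.  Therefore
$$D(H,\omega_t) \leq |H^+\setminus\omega_t| - j + j' + 1
  \leq \rk(H^+)+j' \leq \ee M$$
for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ordered}]
We prove by induction on $t$ that $\omega_0,\ldots,\omega_{t-1}$ are whp
$(A,\ee)$-tame for all $A,\ee>0$, and that $r_t \to r_*$ in probability if
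$t \geq 1$.  For $t=0$ there is nothing to prove, and $r_0=1$.

Assume the statement for $t$.  Parts~$(i)$ and~$(ii)$ of
Proposition~\ref{pr:critical}, with $\delta$ arbitrary, give
$\fh_tr_t-\min\{1/b,r_t\} \to 0$ in probability.  The limit of $r_t$ exceeds
$1/b$, so $\fh_tr_t \to 1/b$.  Then $r_{t+1} \to r_*$ by~\eqref{eq:r}, and
$\omega_t$ is tame by Lemma~\ref{lem:induct}.  This closes the induction.

For $t \geq 1$ it follows that $f_t \to 1/(br_*)=p_*$.  Part~$(iii)$ of
Proposition~\ref{pr:critical} and the first estimate in~\eqref{eq:local} give
$\bar\phi(\sigma_t) \to \mu_*(\phi)$.
\end{proof}

\section*{Notation}

\subsubsection*{Graphs}
\begin{longtable}{p{2cm}p{9.5cm}}
$\Delta$, $b$ & the degree, and $b=\Delta-1$ \\
$\GG_n$, $C_0$ & the good graphs and their sparsity constant \\
$E(W)$, $\rk(H)$ & edges inside $W$; cycle rank of $H$ \\
$\Pi_\ell$, $w_\ell$ & maximal number of paths of length $\ell$ between two
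  vertices; $\pb^{\,\ell}\Pi_\ell$ \\
$R$ & $\lfloor \log n/(8C_0) \rfloor$
\end{longtable}

\subsubsection*{The algorithm}
\begin{longtable}{p{2cm}p{9.5cm}}
$q$, $\alpha$ & the number of colors, and $\alpha=1-1/q$ \\
$N$, $M$ & the stopping size, and $M=\min\{N,\lceil\log^2n\rceil\}$ \\
$\sigma_t$, $\eta_t$ & the coloring and its increments \\
$S_t$, $\omega_t$ & the satisfied edges and the open edges \\
$f_t$, $\fh_t$, $\ff$ & the threshold, its rounding, and the rounded sequence \\
$\pb$ & upper bound for $\fh_t$ from time $t_0$ on \\
$D(H,\omega)$ & the defect
\end{longtable}

\subsubsection*{Measures}
\begin{longtable}{p{2cm}p{9.5cm}}
$\P_\pp$ & Swendsen--Wang chain with parameters $\pp$ \\
$\Q_\pp$ & independent-edge process \\
$r_t(e)$, $r_t$ & $\Q_\pp[\eta_t(e)=0]$, and its value for a constant start \\
$p_*$, $r_*$ & $q/(\Delta+q-2)$ and $1/(bp_*)$ \\
$\mu_*$ & free Potts measure on the tree with parameter $p_*$
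\end{longtable}

\end{document}
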